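\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\cw}{\mathcal W}
\newcommand{\cz}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
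\newcommand{\supp}{\operatorname{supp}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A sharp uniqueness theorem for expanding equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D35, 37D25; Secondary: 37E05, 82B26.}

\begin{abstract}
We study equilibrium states among the expanding measures of a strongly transitive map, which is only assumed to be a $C^1$ local diffeomorphism outside a closed set. To each potential $\varphi$ we attach a number $\kappa(\varphi)$, which is at most $c$ when $\varphi$ has modulus of continuity $c/|\log r|$. We prove that two ergodic expanding equilibrium states can coexist only if $\kappa(\varphi)$ is at least the harmonic mean of their smallest Lyapunov exponents, and that this bound is optimal for every pair of exponents. In particular the uniqueness theorem of Pinheiro and Varandas extends from H\"older potentials to all potentials with $\kappa(\varphi)=0$. For each map of bounded degree, this identifies exactly the moduli of continuity that force uniqueness. We also show that slow recurrence cannot be dropped from the definition of an expanding measure, by constructing a topologically exact $C^1$ interval map with two ergodic measures of maximal entropy.
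\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of Sinai, Ruelle and Bowen that a transitive uniformly expanding map has exactly one equilibrium state for each H\"older continuous potential \cite{Bo,Ru}. Uniqueness can be lost through a lack of expansion, as for maps with an indifferent fixed point, or through a lack of regularity of the potential, as in Hofbauer's examples \cite{Ho77}. Pinheiro and Varandas \cite[Theorem~A]{PV} proved that the first mechanism never produces two \emph{expanding} equilibrium states. They consider a strongly transitive $C^{1+}$ map with a non-degenerate critical/singular set, and the invariant measures with positive Lyapunov exponents and slow recurrence to that set. Among these measures, a H\"older continuous potential has at most one equilibrium state.

\smallskip
In this article we determine how much regularity this phenomenon requires. We work with $C^1$ maps, impose no condition on the critical/singular set, and allow unbounded potentials. The relevant quantity is a number $\kappa(\varphi)$ that compares the modulus of continuity of $\varphi$ with $1/|\log r|$. If two distinct ergodic expanding equilibrium states have smallest Lyapunov exponents $\lambda_1$ and $\lambda_2$, then
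$$
\kappa(\varphi)\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)\ge2
$$
(Theorem~\ref{thmA}). So uniqueness holds whenever $\kappa(\varphi)=0$, a class that strictly contains the Dini continuous potentials. The inequality is optimal for every pair $(\lambda_1,\lambda_2)$ (Theorem~\ref{thmC}). The resulting condition on the modulus of continuity is necessary for every strongly transitive map of bounded degree that has an expanding measure (Theorem~\ref{thmD}). Slow recurrence is necessary too, even for the null potential (Theorem~\ref{thmE}).

\smallskip
The proof uses neither Markov partitions nor induced Markov maps. We concatenate inverse branches of length about $L$ that follow the two measures alternately. Since the measures are different, the switching times can almost be read off the resulting orbit, so each switch yields an entropy $\log L$. Shadowing the $i$th measure costs an energy of about $(\kappa(\varphi)/\lambda_i)\log L$. The difficulty is that there are no uniform estimates and no information on return times. We overcome it by combining Kac's formula with Jensen's inequality.

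\subsection*{Historical background and related works}
Uniqueness inside a homoclinic class is usually obtained by coding, following Buzzi, Crovisier and Sarig \cite{BCS}. For non-invertible $C^{1+}$ maps with polynomially controlled singularities, Lima, Obata and Poletti \cite{LOP}, building on \cite{ALP}, proved that each homoclinic class carries at most one adapted hyperbolic measure of maximal entropy. See \cite{DL} for statistical properties of $C^\infty$ maps with large entropy. These works, like \cite{PV}, rely on H\"older estimates. A direct count of return branches attached to two competing measures of maximal entropy appears in the work of Lin and Tian on surface diffeomorphisms \cite{LT}.

The balance between energy and entropy is a classical idea of one-dimensional statistical mechanics (see \cite{SS}, and \cite{Be} for uniqueness of Gibbs measures). The $1/r^2$ Ising chain is its borderline case \cite{ACCN,IN,DGT}. Pavlov \cite{Pa} proved uniqueness for expansive systems with a weak form of specification and distortion $o(\log n)$, and pointed out that the logarithmic order is optimal; see also \cite{WW}. On subshifts, Jiang, Li and Sun \cite{JLS} relate freezing phase transitions to a weak log-log Dini condition. Thus the logarithmic scale is familiar for systems with uniform topological structure. Here the map need not be expansive or have any specification property, and the constant is expressed through Lyapunov exponents. We know of no earlier form of the harmonic mean bound, even for uniformly expanding maps.

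Transitive interval maps have a unique measure of maximal entropy when they are piecewise monotone \cite{Ho81} or $C^\infty$ \cite{Bu}, while mixing $C^r$ maps may have none \cite{Rue}. Theorem~\ref{thmE} shows that a mixing $C^1$ map may have several.

\section{Statement of the main results}\label{sec:statements}

Let $M$ be a closed Riemannian manifold, let $\cc\subset M$ be any closed set, and put $U=M\setminus\cc$. Throughout, $f:U\to M$ is a $C^1$ local diffeomorphism. Preimages are taken in $U$, and invariant measures are Borel probability measures carried by $U$. We write $\co^-(x)=\bigcup_{n\ge0}f^{-n}(x)$. The map is {\bf\em strongly transitive} if $\co^-(x)$ is dense in $U$ for every $x\in U$. It has {\bf\em bounded degree} if $\sup_x\#f^{-1}(x)<\infty$.

A compact manifold with boundary contained in $\cc$ is treated by embedding it in a closed manifold and enlarging $\cc$. This covers all strongly transitive maps of manifolds with boundary, since the preimages of a boundary point are boundary points.

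Fix $r_0\in(0,1/2)$ smaller than the convexity and injectivity radii of $M$. For $x\in U$ let $\rho(x)$ be the largest $r\le r_0$ such that
$$
B_r(x)\subset U\qquad\text{and}\qquad \|Df(y)\|,\ \|Df(y)^{-1}\|\le 1/r\quad\text{for all }y\in B_r(x).
$$
The function $\rho$ is positive and $1$-Lipschitz.

\begin{Definition}\label{def:exp}
An invariant measure $\mu$ is {\bf\em expanding} if it satisfies the slow recurrence condition
\begin{equation}\label{eq:slow}
\int\log\rho\,d\mu>-\infty
\end{equation}
and its smallest Lyapunov exponent $\lambda(x)=\lim_n-\frac1n\log\|Df^n(x)^{-1}\|$ is positive almost everywhere. The set of expanding measures is denoted by $\ce(f)$. For ergodic $\mu$, we write $\lambda(\mu)$ for the almost sure value of $\lambda(x)$.
\end{Definition}

\begin{Remark}\label{rem:PV}
The non-degeneracy hypothesis of \cite{PV} includes the bound $|\log\|Df(x)v\||\le B+\beta|\log\dist(x,\cc)|$ for unit vectors $v$. This gives $c\dist(x,\cc)^{\max\{1,\beta\}}\le\rho(x)\le\dist(x,\cc)$. So in that setting \eqref{eq:slow} is the integrability of $\log\dist(\cdot,\cc)$, and $\ce(f)$ is the class studied in \cite{PV}. Condition \eqref{eq:slow} is void when $\cc=\emptyset$. For $C^{1+}$ self-maps of $M$ it follows from the positivity of the exponents (Section~\ref{sec:appl}).
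\end{Remark}

A {\bf\em potential} is a continuous function $\varphi:U\to\RR$, not necessarily bounded. Its expanding pressure is
$$
P_{\ce(f)}(\varphi)=\sup\Big\{h_\mu(f)+\int\varphi\,d\mu\;:\;\mu\in\ce(f),\ \varphi\in L^1(\mu)\Big\}.
$$
When this number is finite, the measures attaining it are the {\bf\em expanding equilibrium states} of $\varphi$. Almost every ergodic component of such a measure is again one.

For a bounded nondecreasing function $\omega:(0,1]\to[0,\infty)$ put
\begin{equation}\label{eq:kappa}
\Omega(T)=\int_0^T\omega(e^{-s})\,ds,\qquad \kappa(\omega)=\liminf_{T\to\infty}\frac{\Omega(T)}{\log T}.
\end{equation}
The function $\Omega$ is nondecreasing and concave. The Dini condition says that it is bounded. If $\omega(r)\sim c/|\log r|$, then $\kappa(\omega)=c$. We measure the regularity of a potential relative to the scale $\rho$: for $b\ge1$ let
$$
\omega_{\varphi,b}(t)=\min\Big\{1,\ \sup\big\{|\varphi(x)-\varphi(y)|:x\in U,\ \dist(x,y)<t\rho(x)^b\big\}\Big\},
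$$
and define
$$
\kappa(\varphi)=\inf_{b\ge1}\kappa(\omega_{\varphi,b}).
$$
If $|\varphi(x)-\varphi(y)|\le\omega(\dist(x,y))$ for all nearby points in the same component of $U$, then $\kappa(\varphi)\le\kappa(\omega)$.

Two ergodic measures $\mu_1,\mu_2$ are {\bf\em related} if, for $i=1,2$, the closure of $\co^-(x)$ contains $\supp\mu_{3-i}$ for $\mu_i$-almost every $x$. For a strongly transitive map any two ergodic measures are related. Our main result is the following.

\begin{maintheorem}\label{thmA}
Let $\mu_1\ne\mu_2$ be ergodic expanding equilibrium states of a potential $\varphi$. If $f$ is strongly transitive, or more generally if $\mu_1$ and $\mu_2$ are related, then
$$
\kappa(\varphi)\ \ge\ \frac{2\,\lambda(\mu_1)\,\lambda(\mu_2)}{\lambda(\mu_1)+\lambda(\mu_2)}.
$$
\end{maintheorem}

\begin{maincorollary}\label{corB}
Let $f$ be strongly transitive. Every potential $\varphi$ has at most one ergodic expanding equilibrium state $\mu$ with $\lambda(\mu)>\kappa(\varphi)$. If $\kappa(\varphi)=0$, then $\varphi$ has at most one expanding equilibrium state.
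\end{maincorollary}

By Remark~\ref{rem:PV}, this contains \cite[Theorem~A]{PV}. The H\"older continuity of $Df$, the non-degeneracy of $\cc$ and the finiteness of the fibres are no longer needed, and a modulus of continuity $o(1/|\log r|)$ suffices for $\varphi$. The next result shows that the harmonic mean cannot be replaced by any continuous function that exceeds it somewhere.

\begin{maintheorem}\label{thmC}
Let $\lambda_1,\lambda_2,\varepsilon>0$. There are a strongly transitive piecewise affine interval map with $\cc$ finite, a bounded potential $\varphi$, and ergodic expanding equilibrium states $\mu_1\neq\mu_2$ of $\varphi$ such that
$$
|\lambda(\mu_i)-\lambda_i|<\varepsilon\quad(i=1,2)\qquad\text{and}\qquad\kappa(\varphi)<\frac{2\lambda_1\lambda_2}{\lambda_1+\lambda_2}+\varepsilon .
$$
\end{maintheorem}

The condition $\kappa=0$ is also optimal for each individual map. A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Let $C_\omega(M)$ be the space of functions with $|\varphi(x)-\varphi(y)|\le C\omega(\dist(x,y))$ for some $C$.

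\begin{maintheorem}\label{thmD}
Suppose that $f$ is strongly transitive and of bounded degree, and that $\ce(f)\ne\emptyset$. Let $\omega$ be a modulus of continuity. Then every $\varphi\in C_\omega(M)$ has at most one expanding equilibrium state if and only if $\kappa(\omega)=0$.
\end{maintheorem}

One would finally like to discard \eqref{eq:slow} and to have uniqueness among all measures with positive exponents. This is impossible. Recall that an interval map is \emph{topologically exact} if every nontrivial subinterval has an iterate equal to the whole interval.

\begin{maintheorem}\label{thmE}
There is a topologically exact Lipschitz map $F:[0,1]\to[0,1]$ having two ergodic measures of maximal entropy with disjoint supports, and with the following properties.
\begin{enumerate}
\item Outside a closed nowhere dense set $\cc$, which is null for both measures, $F$ is strongly transitive, of bounded degree, and locally affine with $|F'|\ge6$.
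\item $F$ is topologically conjugate to a $C^1$ map of $[0,1]$.
\end{enumerate}
\end{maintheorem}

The map in (1) satisfies all the hypotheses of \cite[Theorem~A]{PV}, and both measures have a finite positive exponent. By Ruelle's inequality \cite{Ru78}, their exponents for the $C^1$ map in (2) are positive as well.

Theorem~\ref{thmA} is proved in Section~\ref{sec:uniq}, Theorems~\ref{thmC} and~\ref{thmD} in Section~\ref{sec:coex}, and Theorem~\ref{thmE} in Section~\ref{sec:fast} and the Appendix.

\section{Basic definitions and inverse branches}

We write $S_n\varphi=\sum_{j<n}\varphi\circ f^j$. The natural extension of $f$ is the shift $\hat f$ on the space of orbits $\hat x=(x_n)_{n\in\ZZ}$ in $U$, and $\hat\mu$ denotes the lift of an invariant measure $\mu$. Let $\mu$ be ergodic and $\hat\mu(\Lambda)>0$, and let $R_N$ be the $N$th return time to $\Lambda$ under $\hat f^{-1}$. Kac's formula states that
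\begin{equation}\label{eq:kac}
\int_\Lambda\sum_{j=1}^{R_N(\hat x)}\phi(x_{-j})\,d\hat\mu=N\int\phi\,d\mu\qquad\text{for all }\phi\in L^1(\mu).
\end{equation}

\subsection{Inverse branches}
An {\bf\em inverse branch of order $n$} on an open or closed ball $B$ is a continuous map $g:B\to M$ with $f^n\circ g=\id$. The order is part of the data and is denoted by $|g|$. Such a map is $C^1$. Since $f^n$ is locally injective and $B$ is connected, two branches of the same order on $B$ that agree at one point agree everywhere. Hence distinct branches of the same order have disjoint images.

\begin{Lemma}\label{lem:onestep}
Let $x\in U$ and $\rho=\rho(x)$. There is an inverse branch $g_x:B_{\rho^2}(f(x))\to B_\rho(x)$ of order one with $g_x(f(x))=x$. Moreover, $f$ is injective on $B_{\rho^3}(x)$.
\end{Lemma}

\begin{proof}
Take a geodesic of length $t<\rho^2$ issuing from $f(x)$ and lift it starting at $x$. As long as the lift exists, it has length at most $t/\rho<\rho$. So it stays in a compact subset of $B_\rho(x)$ and extends to the whole geodesic. Its endpoint depends continuously on the geodesic, and this defines $g_x$. Next, $f(B_{\rho^3}(x))\subset B_{\rho^2}(f(x))$. On $B_{\rho^3}(x)$ the maps $g_x\circ f$ and $\id$ are lifts of $f$ that agree at $x$, so they coincide.
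\end{proof}

The next lemma provides unstable balls. As in the $C^1$ Pesin theory of \cite{ABC}, continuity of the derivative of a fixed iterate replaces H\"older estimates.

\begin{Lemma}\label{lem:pesin}
Let $\mu\in\ce(f)$ be ergodic, $0<\lambda<\lambda(\mu)$ and $b\ge1$. There are measurable functions $C,\delta>0$ such that, for $\hat\mu$-almost every $\hat x$ and every $n\ge0$, there is an inverse branch $g_{\hat x,n}$ of order $n$ on $B_{\delta(\hat x)}(x_0)$ with
$$
g_{\hat x,n}(x_0)=x_{-n}\qquad\text{and}\qquad\|Dg_{\hat x,n}\|\le C(\hat x)\,e^{-\lambda n}\rho(x_{-n})^b .
$$
\end{Lemma}

\begin{proof}
Fix $\lambda'\in(\lambda,\lambda(\mu))$. By Kingman's theorem there is $\ell$ with $\int\log\|(Df^\ell)^{-1}\|\,d\mu<-\ell\lambda'$. For $0<\eta<1$ define the lower semicontinuous function
$$
a_\eta(x)=\sup\big\{\log\|Df^\ell(y)^{-1}\|:\dist(f^jy,f^jx)<\eta\rho(f^jx)\text{ for }0\le j<\ell\big\}.
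$$
We have $|a_\eta|\le S_\ell|\log\rho|$, and $a_\eta\to\log\|(Df^\ell)^{-1}\|$ pointwise as $\eta\to0$. By dominated convergence we can fix $\eta$ with $\int a_\eta\,d\mu<-\ell\lambda'$.

Let $y_{-n},\dots,y_0$ be an orbit segment such that
\begin{equation}\label{eq:close}
\dist(y_{-j},x_{-j})<\eta\rho(x_{-j})\qquad\text{for }1\le j\le n .
\end{equation}
Cut it into blocks of length $\ell$ in each of the $\ell$ possible ways and take the average. This gives
$$
\log\|Df^n(y_{-n})^{-1}\|\le\frac1\ell\sum_{j=\ell}^{n}a_\eta(x_{-j})+\sum_{\substack{1\le j\le n\\ j<\ell\text{ or }j>n-\ell}}|\log\rho(x_{-j})| .
$$
By \eqref{eq:slow} and Birkhoff's theorem, $\frac1n\log\rho(x_{-n})\to0$ almost surely. So there is a measurable $C_1(\hat x)\ge1$ such that \eqref{eq:close} implies $\|Df^n(y_{-n})^{-1}\|\le C_1e^{-\lambda'n}$. There is also a measurable $\delta(\hat x)>0$ with
$$
C_1\delta e^{-\lambda'n}<\eta\,\rho(x_{-n-1})^2\qquad\text{for all }n\ge0 .
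$$

Put $g_{\hat x,0}=\id$ on $B_\delta(x_0)$. Suppose that the branches have been defined up to order $n$, and that $y_{-j}=g_{\hat x,j}(y)$ satisfies \eqref{eq:close} for all $y\in B_\delta(x_0)$. Then $\|Dg_{\hat x,n}\|\le C_1e^{-\lambda'n}$, so the image of $g_{\hat x,n}$ lies within $\eta\rho(x_{-n-1})^2$ of $x_{-n}$. By Lemma~\ref{lem:onestep}, $g_{\hat x,n+1}=g_{x_{-n-1}}\circ g_{\hat x,n}$ is well defined, and its image lies within $\eta\rho(x_{-n-1})$ of $x_{-n-1}$. This completes the induction. Take $C=C_1\sup_ne^{-(\lambda'-\lambda)n}\rho(x_{-n})^{-b}$.
\end{proof}

\subsection{The Jacobian}
Let $\mu$ be invariant, and let $\mu=\int\mu_x\,d\mu(x)$ be its disintegration along the countable fibres $f^{-1}(x)$. Put $J(y)=1/\mu_{f(y)}(\{y\})$, which is finite almost everywhere, and $J_n=\prod_{j<n}J\circ f^j$. For every measurable $\phi\ge0$,
\begin{equation}\label{eq:jac}
\int\phi\,J_n\,d\mu\le\int\sum_{y\in f^{-n}(x)}\phi(y)\,d\mu(x).
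\end{equation}
For $n=1$ this follows from the definition, and the general case follows by induction.

\begin{Lemma}[Rokhlin's formula]\label{lem:rokhlin}
If $\mu\in\ce(f)$ is ergodic, then $h_\mu(f)=\int\log J\,d\mu<\infty$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:pesin} with $b=3$. Choose a set $\Lambda$ of positive measure on which its conclusion holds with constants $C,\delta$ satisfying $C\delta\le1$. Following Ma\~n\'e \cite{Ma}, cut each set $\{e^{-k-1}<\rho\le e^{-k}\}$ into $O(e^{3k\dim M})$ Borel pieces of diameter less than $\min\{\delta,e^{-3k-3}\}$. By \eqref{eq:slow} the resulting partition $\xi$ has finite entropy. Also $\xi(x)\subset B_{\rho(x)^3}(x)$ for every $x\in U$.

For almost every $\hat x$ there are infinitely many $n>0$ with $\hat f^n\hat x\in\Lambda$. Take such an $n$, and let $y$ satisfy $f^jy\in\xi(x_j)$ for $0\le j\le n$. Both $f^{n-j}y$ and $g_{\hat f^n\hat x,j}(f^ny)$ lie within $\rho(x_{n-j})^3$ of $x_{n-j}$. By Lemma~\ref{lem:onestep} and induction on $j$ they coincide, so $\dist(y,x_0)\le e^{-\lambda n}$. Therefore $\xi$ is a one-sided generator of the Borel $\sigma$-algebra $\mathcal B$, and
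$$
h_\mu(f)=H_\mu(\xi\mid f^{-1}\mathcal B)=-\int\log\mu_{f(y)}(\xi(y))\,d\mu(y).
$$
Since $f$ is injective on $\xi(y)$, we have $\mu_{f(y)}(\xi(y))=1/J(y)$.
\end{proof}

\section{Uniqueness of expanding equilibrium states}\label{sec:uniq}

In this section we subtract a constant from $\varphi$ so that $P_{\ce(f)}(\varphi)=0$. The letters $B$ and $D$ denote closed balls of radius less than $r_0$. The {\bf\em weight} of an inverse branch $g$ on $B$ is
$$
w(g)=\exp\Big(\min_{y\in B}S_{|g|}\varphi(g(y))\Big).
$$
Clearly $w(g\circ g')\ge w(g)w(g')$ whenever the composition is defined.

\subsection{An upper bound}

\begin{Lemma}\label{lem:upper}
For every $B$ and every $n\ge1$, the inverse branches $g:B\to B$ of order $n$ with $\|Dg\|\le1/2$ have total weight at most $1$.
\end{Lemma}

\begin{proof}
Take finitely many such branches, with total weight $W$. They are contractions of $B$ with disjoint images, so $f^n$ acts on their limit set as a full shift. Let $\nu$ be the Bernoulli measure with probabilities $p_g=w(g)/W$, and let $\bar\nu=\frac1n\sum_{j<n}f^j_*\nu$. The measure $\bar\nu$ has compact support in $U$, and its exponents are at least $(\log 2)/n$. So it is expanding, and
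$$
0\ge n\Big(h_{\bar\nu}(f)+\int\varphi\,d\bar\nu\Big)=h_\nu(f^n)+\int S_n\varphi\,d\nu\ge\sum_gp_g\log\frac{w(g)}{p_g}=\log W.\qedhere
$$
\end{proof}

\subsection{Branches that follow an equilibrium state}
We may assume that $\kappa(\varphi)<\infty$. Fix $b\ge1$ such that $\omega=\omega_{\varphi,b}$ satisfies $\kappa(\omega)<\infty$, and let $\Omega$ be given by \eqref{eq:kappa}.

\begin{Proposition}\label{prop:lower}
Let $\mu$ be an ergodic expanding equilibrium state and $0<\lambda<\lambda(\mu)$. Let $Y$ be a set of full $\mu$-measure, and let $\psi:M\to\RR$ be Lipschitz with $\int\psi\,d\mu>1$. There is a ball $B$, centred at a point of $Y\cap\supp\mu$, with the following property. For every concentric ball $D\subset B$ there are $K\ge1$ and a family $\cg$ of inverse branches $g:B\to D$ such that:
\begin{enumerate}
\item[(a)] $\|Dg\|\le Ke^{-\lambda|g|}$ for all $g\in\cg$;
\item[(b)] for all $g\in\cg$, $z\in g(B)$ and $0\le m\le|g|$, both $S_m\psi(z)$ and $S_m\psi(f^{|g|-m}z)$ are at least $m-K$;
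\item[(c)] for every large integer $L$,
$$
\sum_{g\in\cg,\ |g|\ge L}w(g)\,e^{-|g|/L}\ \ge\ \frac LK\,e^{-\Omega(KL)/\lambda}.
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $\kappa(\omega)<\infty$, there is $t_0\in(0,1)$ with $\omega(t_0)<1$. By Lemma~\ref{lem:pesin} and Birkhoff's theorem there are a set $\Lambda_0$ of positive $\hat\mu$-measure and constants $C>0$ and $0<\delta<r_0$, with $2C\delta\le t_0$, such that the following holds for $\hat x\in\Lambda_0$. The branches $g_{\hat x,n}$ are defined on $B_{2\delta}(x_0)$, and for all $n,m\ge0$
$$
\|Dg_{\hat x,n}\|\le Ce^{-\lambda n}\rho(x_{-n})^b,\qquad\sum_{j=0}^{m-1}\psi(x_j)\ge m-C,\qquad\sum_{j=1}^{m}\psi(x_{-j})\ge m-C .
$$
Choose $p\in Y$ in the support of the projection of $\hat\mu|_{\Lambda_0}$ to $M$, and let $B$ be the closed ball of radius $\delta$ about $p$. Given a concentric ball $D$ of radius $2\eta\le\delta$, put
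$$
\Lambda=\{\hat x\in\Lambda_0:\dist(x_0,p)<\eta\},\qquad a=\hat\mu(\Lambda)>0 .
$$
Let $\cg$ be the set of branches $g_{\hat x,n}|_B$ with $\hat x\in\Lambda\cap\hat f^n\Lambda$ and $e^{-\lambda n}<\eta$. For $\hat x\in\Lambda$, $y\in B$ and $j\ge0$ we have
\begin{equation}\label{eq:shadow}
\dist(g_{\hat x,j}(y),x_{-j})<t_0\,e^{-\lambda j}\rho(x_{-j})^b .
\end{equation}
Hence the branches of $\cg$ map $B$ into $D$, and (a) is clear. Item (b) holds because both $\hat x$ and $\hat f^{-n}\hat x$ lie in $\Lambda_0$, the function $\psi$ is Lipschitz, and the distances in \eqref{eq:shadow} are summable.

We turn to (c). Since $\omega(t_0)<1$, the truncation in the definition of $\omega$ plays no role below $t_0$. So \eqref{eq:shadow} gives $|\varphi(g_{\hat x,j}(y))-\varphi(x_{-j})|\le\omega(e^{-\lambda j})$. Summing over $1\le j\le n$,
$$
w(g_{\hat x,n}|_B)\ge\exp\big(S_n\varphi(x_{-n})-\Omega(\lambda n)/\lambda\big).
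$$
By \eqref{eq:jac}, $\int_{g(B)}J_n\,d\mu\le1$ for every branch $g$ of order $n$ on $B$. Also $x_{-n}\in g_{\hat x,n}(B)$. Therefore, if $e^{-\lambda n}<\eta$,
\begin{equation}\label{eq:fixedn}
\int_{\Lambda\cap\hat f^n\Lambda}e^{S_n\varphi(x_{-n})-\Omega(\lambda n)/\lambda}J_n(x_{-n})\,d\hat\mu
\le\sum_{g\in\cg,\,|g|=n}w(g)\int_{g(B)}J_n\,d\mu\le\sum_{g\in\cg,\,|g|=n}w(g).
\end{equation}

Let $R_N\ge N$ be the $N$th return time to $\Lambda$ under $\hat f^{-1}$, and define on $\Lambda$
$$
X_N=\sum_{j=1}^{R_N}(\varphi+\log J)(x_{-j})-\frac{R_N}{L}-\frac{\Omega(\lambda R_N)}{\lambda}.
$$
Suppose that $e^{-\lambda L}<\eta$. Multiply \eqref{eq:fixedn} by $e^{-n/L}$ and sum over $n\ge L$. On the left keep only the terms with $n=R_N(\hat x)$ and $L\le N\le2L$. We obtain
$$
\sum_{g\in\cg,\ |g|\ge L}w(g)e^{-|g|/L}\ge\sum_{N=L}^{2L}\int_\Lambda e^{X_N}\,d\hat\mu .
$$
By Lemma~\ref{lem:rokhlin}, $\int(\varphi+\log J)\,d\mu=0$. So, by \eqref{eq:kac}, the first term of $X_N$ has mean zero for the probability measure $a^{-1}\hat\mu|_\Lambda$, and $R_N$ has mean $N/a\le 2L/a$. As $\Omega$ is concave and nondecreasing, $X_N$ has mean at least $-2/a-\Omega(2\lambda L/a)/\lambda$. By Jensen's inequality,
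$$
\int_\Lambda e^{X_N}\,d\hat\mu\ge a\,e^{-2/a}\,e^{-\Omega(2\lambda L/a)/\lambda},
$$
and (c) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Fix $0<\lambda_i<\lambda(\mu_i)$. Since $\mu_1\ne\mu_2$, there is a Lipschitz function $\psi$ with $\int\psi\,d\mu_1>1$ and $\int\psi\,d\mu_2<-1$. Let $Y_i$ be the set of points $x$ with $\overline{\co^-(x)}\supset\supp\mu_{3-i}$. Apply Proposition~\ref{prop:lower} to $(\mu_1,\lambda_1,Y_1,\psi)$ and to $(\mu_2,\lambda_2,Y_2,-\psi)$. We get balls $B_i$ centred at points $p_i\in Y_i\cap\supp\mu_i$.

Some iterated preimage of $p_i$ lies in the interior of $B_{3-i}$. So there are a ball $D_i\subset B_i$ centred at $p_i$ and an inverse branch $u_i:D_i\to B_{3-i}$. Take the family given by the proposition for $D_i$, and compose each of its members with $u_i$. This yields a family $\cg_i$ of inverse branches $B_i\to B_{3-i}$. Since $u_i$ is fixed and injective, $\cg_1$ and $\cg_2$ still satisfy (a), (b) and (c), with a larger common constant $K$.

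Fix $k\ge1$ and let $L$ be large. Call $(g_1,\dots,g_{2k})$ \emph{admissible} if all orders are at least $L$, and $g_l$ belongs to $\cg_1$ for odd $l$ and to $\cg_2$ for even $l$. Then $G=g_1\circ\dots\circ g_{2k}$ is an inverse branch from $B_2$ to $B_2$. By (a), $\|DG\|\le1/2$.

\medskip\noindent{\bf Claim.} \emph{A branch $G$ of order $n$ arises from at most $((K+1)n/L)^{2k-1}$ admissible tuples.}

\begin{proof}[Proof of the claim]
Let $z=G(p_2)$ and $\Psi(t)=S_t\psi(z)$ for $0\le t\le n$. These depend only on $G$. Call an integer $t\in[L,n-L]$ a \emph{peak} if
$$
\Psi(t)-\Psi(s)\ge|t-s|-K\qquad\text{whenever }|t-s|\le L .
$$
If $t,t'$ are peaks with $|t-t'|\le L$, adding the two inequalities gives $|t-t'|\le K$. The interval $[L,n-L]$ is covered by at most $n/L$ intervals of length $L$, so there are at most $(K+1)n/L$ peaks. The same bound holds for \emph{valleys}, which are the peaks of $-\Psi$.

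Suppose that $G$ arises from $(g_1,\dots,g_{2k})$, and put $t_l=|g_1|+\dots+|g_l|$. By (b), for $1\le l<2k$ the time $t_l$ is a peak if $l$ is odd and a valley if $l$ is even. These times determine the tuple, because $g_l$ is the only branch of order $t_l-t_{l-1}$ on its ball that sends $f^{t_l}z$ to $f^{t_{l-1}}z$.
\end{proof}

Sum the product $\prod_lw(g_l)e^{-|g_l|/L}$ over all admissible tuples. Item (c) bounds the sum from below. The claim, the inequality $\prod_lw(g_l)\le w(G)$ and Lemma~\ref{lem:upper} bound it from above. With $\gamma=1/\lambda_1+1/\lambda_2$, we get
$$
\Big(\frac{L^2}{K^2}\,e^{-\gamma\,\Omega(KL)}\Big)^k\le\sum_{n\ge1}\Big(\frac{(K+1)n}{L}\Big)^{2k-1}e^{-n/L}\le C_kL ,
$$
where $C_k$ does not depend on $L$. Hence $\gamma\,\Omega(KL)\ge(2-1/k)\log L-O(1)$ for all large integers $L$. Since $\Omega$ is nondecreasing, $\gamma\,\kappa(\omega_{\varphi,b})\ge2-1/k$. To conclude, let $k\to\infty$ and $\lambda_i\to\lambda(\mu_i)$, and take the infimum over $b$. \qed

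\subsection{Proof of Corollary~\ref{corB}}
The harmonic mean of two numbers larger than $\kappa(\varphi)$ is larger than $\kappa(\varphi)$. So the first assertion follows from Theorem~\ref{thmA}. The second follows from the first by ergodic decomposition. \qed

\section{Coexistence of expanding equilibrium states}\label{sec:coex}

\subsection{Periodic equilibrium states}
We first transplant the mechanism of Hofbauer's examples \cite{Ho77} to an arbitrary map of bounded degree.

\begin{Proposition}\label{prop:periodic}
Let $f$ have bounded degree. Let $O$ be a nonempty finite union of repelling periodic orbits, and let $\chi$ be the largest Lyapunov exponent on $O$. Let $\omega$ be a modulus of continuity with $\kappa(\omega)>\chi$. For all large $A$, the ergodic expanding equilibrium states of
$$
\varphi(x)=-\omega(\dist(x,O))-A\dist(x,O)
$$
are exactly the periodic measures on $O$.
\end{Proposition}

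\begin{proof}
Put $d=\sup_x\#f^{-1}(x)$ and fix $\chi'\in(\chi,\kappa(\omega))$. For small $r>0$ the set $V=\{\dist(\cdot,O)<r\}$ has three properties. The map $f|_V$ is injective. The only forward orbits contained in $V$ are those in $O$. Finally, there is $C\ge1$ such that $\dist(f^jx,O)\le Ce^{\chi'j}\dist(x,O)$ whenever $x,\dots,f^{j-1}x\in V$.

The periodic measures on $O$ are expanding and have $h_\nu(f)+\int\varphi\,d\nu=0$. It suffices to show that this quantity is negative for every other ergodic $\nu\in\ce(f)$. For such $\nu$, the set $\Lambda=\{\hat x:x_0\notin V\}$ has measure $a>0$. Let $R$ be the first return time to $\Lambda$ under $\hat f^{-1}$. If $R(\hat x)=n$, then $\dist(x_{-n},O)\ge r$, and $\dist(x_{-j},O)\ge re^{-\chi'j}/C$ for $1\le j<n$. Hence
$$
S_n\varphi(x_{-n})\le-Ar-v_n,\qquad v_n=\sum_{j=1}^{n-1}\omega\big(re^{-\chi'j}/C\big)\ge\frac{\Omega(\chi'n)}{\chi'}-O(1).
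$$
As $\kappa(\omega)>\chi'$, the series $\sum_ne^{-v_n}$ converges.

Since $f|_V$ is injective, a point outside $V$ has at most $d$ preimages $y$ under $f^n$ with $fy,\dots,f^{n-1}y\in V$. So \eqref{eq:jac} gives $\int_{\Lambda\cap\{R=n\}}J_n(x_{-n})\,d\hat\nu\le da$. By Lemma~\ref{lem:rokhlin}, \eqref{eq:kac} and Jensen's inequality,
$$
\exp\frac{h_\nu(f)+\int\varphi\,d\nu}{a}\le\frac1a\int_\Lambda\exp\Big(\sum_{j=1}^{R}(\varphi+\log J)(x_{-j})\Big)d\hat\nu\le d\,e^{-Ar}\sum_{n\ge1}e^{-v_n}.
$$
The right side does not depend on $\nu$, and it is less than $1$ for large $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}
If $\kappa(\omega)=0$, apply Corollary~\ref{corB}. Assume now that $\kappa(\omega)>0$.

By Lemma~\ref{lem:pesin} and Poincar\'e recurrence, some contracting inverse branch $g$ maps a closed ball $B$ into its interior. Its fixed point $p$ is a repelling periodic point. Choose $q\in\co^-(p)$ outside the orbit of $p$. There is an inverse branch $u$ near $p$ with $u(p)=q$. By strong transitivity, there is also an inverse branch $v$ from a small closed ball $D$ about $q$ into $B$. For large $n$, the branch $u\circ g^n\circ v$ is a contraction of $D$ into itself. If $D$ is small, its fixed point lies on a second repelling periodic orbit.

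Apply Proposition~\ref{prop:periodic} to these two orbits and to a large multiple of $\omega$. The resulting potential belongs to $C_\omega(M)$, because $\omega$ is concave. \qed

\begin{Remark}
For a map as in Theorem~\ref{thmD}, consider the infimum of $\kappa(\varphi)$ over the potentials with several expanding equilibrium states. It is at least $\inf_\mu\lambda(\mu)$. By Proposition~\ref{prop:periodic}, it is at most the largest exponent on any two repelling periodic orbits. For $x\mapsto dx \bmod 1$ it therefore equals $\log d$. We do not determine its value for a general map.
\end{Remark}

\subsection{An Ising chain inside an interval map}
Theorem~\ref{thmC} requires a different mechanism when $\lambda_1\neq\lambda_2$. For summable couplings $K_l\ge0$, let
$$
p(t)=\lim_{n\to\infty}\frac1n\log\sum_{\epsilon\in\{\pm1\}^n}\exp\Big(\sum_{i<j}K_{j-i}\epsilon_i\epsilon_j+t\sum_i\epsilon_i\Big).
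$$
This function is convex, and $p'(0+)$ is the spontaneous magnetization. We use the following result, which combines theorems of Imbrie and Newman \cite{IN} and of Aizenman, Chayes, Chayes and Newman \cite{ACCN}. See \cite[Section~3]{DGT} for a short proof; a coupling $K$ corresponds there to the edge parameter $1-e^{-2K}$.

\begin{Theorem}\label{thm:ising}
Let $\beta>1$ and $K_l=\beta/(2l^2)$ for $l\ge2$. If $K_1$ is large enough, then $p'(0+)\ge\beta^{-1/2}$.
\end{Theorem}

Fix $\beta>1$ and such a $K_1\ge\beta$. Fix also $N\ge2$ with $(1-1/N)^2\beta>1$.

Let $Z_k(x)=\dist(kx,2\ZZ)$ be the zigzag map of $[0,1]$ with $k$ full laps. Let $D=2q$ with $q\ge3$ odd, and put $G=Z_D$. We have $G(0)=G(1)=0$ and $G(1/2)=1$. So the contraction principle gives a continuous $\pi:[0,1]\to[0,1]$, fixing $0$ and $1$, with
$$
\pi(x)=\tfrac12\pi(Gx)\quad\text{for }x\le\tfrac12,\qquad\pi(x)=1-\tfrac12\pi(Gx)\quad\text{for }x\ge\tfrac12 .
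$$
Then $Z_2\circ\pi=\pi\circ G$, and $\pi(x)$ depends only on the sequence of halves of $[0,1]$ visited by the orbit of $x$. The map $\pi$ sends each lap of $G^n$ into an interval of length $2^{-n}$, so it is H\"older continuous. Also $\pi(1/D)=\pi(1-1/D)=1/2$.

On the two outer laps of $G$ put $\epsilon=1$ and $v=1$. On the other laps put $\epsilon=-1$ and $v=1/(q-1)$. Define the amplitude and the spin by
$$
a(x)=\min\big\{1,\,2^{N+2}|\pi(x)-\tfrac12|\big\},\qquad s(x)=\epsilon(x)\,a(x).
$$
The spin is H\"older continuous, because $a$ vanishes at the two points where $\epsilon$ jumps. The laps of $G^{N+2}$ will be called \emph{cells}. Every cell on which $a\not\equiv1$ lies in $E=\{|\pi-\frac12|\le2^{-N-1}\}$. Since $Z_2$ maps $\frac12\mapsto1\mapsto0\mapsto0$ with slopes $\pm2$, two visits of a $G$-orbit to $E$ are at least $N$ steps apart.

Choose $j_0$ such that $j(1-1/N)-1\ge\max\{2,j/\sqrt\beta\}$ for $j>j_0$. Put $c_j=K_1$ for $j\le j_0$ and $c_j=\beta^2/(2j^2)$ for $j>j_0$, and define
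$$
\Phi_0=\log v+\sum_{j\ge1}c_j\,s\cdot(s\circ G^j).
$$
Coding orbits by the laps of $G$, we regard $\Phi_0$ and $s$ as continuous functions on the full shift with $D$ symbols. Let $P$ denote topological pressure on this shift.

\begin{Lemma}\label{lem:phases}
The function $\Phi_0$ has ergodic equilibrium states $\nu_+$ and $\nu_-$ with $\pm\int s\,d\nu_\pm\ge1/\beta$. Moreover, there is $\vartheta<1$ such that both give mass at most $\vartheta^n$ to every cylinder of length $n$.
\end{Lemma}

\begin{proof}
We compute $P(\Phi_0+ts)$ by summing over the words of length $n$, each continued by $0^\infty$. Discarding the interactions with sites $j\ge n$ changes the Birkhoff sums by $o(n)$. Group the words according to their sequence $y$ of halves. This sequence determines the amplitudes $a_0,\dots,a_{n-1}$. The values of $v$ on the laps with a given half and a given sign add up to $1$. Therefore $P(\Phi_0+ts)=\lim_n\frac1n\log\sum_y\Xi_y(t)$, where
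$$
\Xi_y(t)=\sum_{\epsilon\in\{\pm1\}^n}\exp\Big(\sum_{i<j}c_{j-i}a_ia_j\epsilon_i\epsilon_j+t\sum_ia_i\epsilon_i\Big).
$$
This is the partition function of a ferromagnet, and it is even in $t$.

Call a site $i$ \emph{full} if $a_i=1$. There are at least $n'=\lfloor n(1-1/N)\rfloor-1$ full sites. If $i+j$ is the $l$th full site after the full site $i$, then $l\ge j(1-1/N)-1$, and so $c_j\ge K_l$. For $t\ge0$ we have $\frac{d}{dt}\log\Xi_y(t)=\sum_ia_i\langle\epsilon_i\rangle$. By Griffiths' inequalities \cite[Chapter~3]{FV}, the expectations $\langle\epsilon_i\rangle$ are nonnegative and nondecreasing in all couplings and fields. Hence $\Xi_y(t)/\Xi_y(0)$ is at least the corresponding ratio for the chain of Theorem~\ref{thm:ising} with $n'$ sites. Summing over $y$, we get
$$
P(\Phi_0+ts)-P(\Phi_0)\ge(1-1/N)\big(p(|t|)-p(0)\big)\ge|t|/\beta .
$$
So every equilibrium state $\nu_t$ of $\Phi_0+ts$ satisfies $t\int s\,d\nu_t\ge|t|/\beta$. Accumulation points of $\nu_t$ as $t\to0^\pm$ are equilibrium states of $\Phi_0$. Suitable ergodic components of them give $\nu_\pm$.

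Write $s=\sum_ks_k$, where $s_k$ depends on the first $k$ symbols and $\|s_k\|_\infty$ decays exponentially. The term $c_js_k\cdot(s_l\circ G^j)$ depends on at most $k+l$ symbols, and $\sum_{j,k,l}(k+l)c_j\|s_k\|_\infty\|s_l\|_\infty<\infty$. Thus $\Phi_0$ comes from an absolutely summable interaction. By the Lanford--Ruelle theorem \cite[Theorem~4.2]{Ru}, its equilibrium states are Gibbs states. In particular, the conditional probability of any symbol at a site, given all other sites, is bounded below by a constant $c>0$. Take $\vartheta=1-c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Assume that $\lambda_1\le\lambda_2$. Choose $D$ as above and integers $r_+\ge r_-\ge1$ such that $(\log D)/r_+$ and $(\log D)/r_-$ are as close as we wish to $\lambda_1$ and $\lambda_2$, respectively. Let $r=r_-$ on the cells where $s\equiv-1$, and $r=r_+$ on all other cells.

Let $f$ be the tower over $G$ with height $r$. Its phase space is an interval made of $r$ copies of each cell, the ground floor being $[0,1]$. The map translates each copy to the next one, and sends the top copy to the ground floor by $G$. The set $\cc$ consists of the endpoints of all copies. If $x\in[0,1]$ is not an endpoint of a cell, its iterated $G$-preimages are dense and are not endpoints of cells. Hence $f$ is strongly transitive.

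We now shift part of the irregularity of $\Phi_0$ to the slow phase. Put $\theta=(r_+-r_-)/(r_++r_-)$ and
$$
\Phi=\Phi_0+\theta\sum_{j\ge1}c_j\,(s\circ G^j-s)-P(\Phi_0).
$$
The added series has zero integral for every invariant measure. So $\Phi$ has zero pressure and the same equilibrium states as $\Phi_0$. Let $\varphi=\Phi/r$ on each copy of each cell. An $f$-invariant measure $\mu$ is the tower over an invariant measure $\nu$ of the base, and Abramov's formula gives
$$
h_\mu(f)+\int\varphi\,d\mu=\frac{h_\nu(G)+\int\Phi\,d\nu}{\int r\,d\nu}\le0 .
$$
By Lemma~\ref{lem:phases}, the measures $\nu_\pm$ give mass $O(t^\alpha)$ to intervals of length $t$, for some $\alpha>0$. So the towers $\mu_1$ and $\mu_2$ over $\nu_+$ and $\nu_-$ satisfy \eqref{eq:slow}. They are distinct ergodic expanding equilibrium states, with exponents $\log D/\int r\,d\nu_\pm$. The cells where $s\equiv-1$ have $\nu_+$-measure at most $1-1/\beta$. The other cells lie in $E\cup\{s=1\}$, so they have $\nu_-$-measure at most $1/N+1-1/\beta$. Thus $\int r\,d\nu_\pm\to r_\pm$ as $\beta\to1$, since $N\to\infty$ in that limit.

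It remains to estimate $\kappa(\varphi)$. On each cell, $\Phi$ is the sum of a H\"older function and $(s+\theta)\sum_jc_j\,s\circ G^j$. Let $x,y$ lie in the same cell, with $|x-y|\le D^{-n}$. Then $|s(G^jx)-s(G^jy)|$ is at most $2$ for $j>n$, and is exponentially small in $n-j$ for $j\le n$. Therefore
$$
|\Phi(x)-\Phi(y)|\le|s(x)+\theta|\,\frac{\beta^2}{n}+O(n^{-2}).
$$
By the choice of $\theta$, we have $(1-\theta)/r_-=(1+\theta)/r_+=2/(r_++r_-)$. So $|s+\theta|/r\le2/(r_++r_-)$ on every cell, and
$$
\kappa(\varphi)\le\beta^2\,\frac{2\log D}{r_++r_-}.
$$
The last fraction is the harmonic mean of $(\log D)/r_+$ and $(\log D)/r_-$. The theorem follows on taking $\beta$ close to $1$. \qed

\section{Measures of maximal entropy without slow recurrence}\label{sec:fast}

We add small folds to a zigzag map. The folds multiply the number of orbits that follow either of two subshifts. They are placed so that an orbit leaving the subshifts misses many of them.

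\subsection{A symbolic estimate}
Let $\sigma$ be the one-sided full shift on $\{0,\dots,5\}$. Let $X_1$ and $X_2$ be copies of the Fibonacci subshift on the letters $\{1,2\}$ and $\{3,4\}$. Each $X_i$ has no periodic points and has $n+1$ words of length $n$. It is also linearly recurrent \cite{DHS}: for some integer $\Gamma$, each of its words of length $\Gamma k$ contains all of its words of length $k$. Let $\cl$ be the language of $X_1\cup X_2$. Fix $z_i\in X_i$ and put $\cz=\{z_1,z_2\}$.

For a sequence $a\notin\cz$, let $k(a)$ be the least $k$ such that $a_{[0,k)}$ is not a prefix of $z_1$ or $z_2$. Put $\ell(a)=2\Gamma k(a)^2$, and define
$$
W=\{a\notin\cz:a_{[0,\ell(a))}\in\cl\},\qquad\cw=\{a_{[0,\ell(a))}:a\in W\}.
$$
The words of $\cw$ have length at least $2$ and use only the letters $1,\dots,4$. None of them is a prefix of another. Their cylinders partition $W$ and accumulate only on $\cz$. Also $(X_1\cup X_2)\setminus\cz\subset W$.

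The next lemma is a freezing estimate in the spirit of \cite{BL}. Its dyadic decomposition is borrowed from Chazottes, Kucherenko and Quas \cite{CKQ}.

\begin{Lemma}\label{lem:freeze}
There is $C_0$ such that $h_\nu(\sigma)\le C_0\,(1-\nu(W))$ for every $\sigma$-invariant $\nu$.
\end{Lemma}

\begin{proof}
Put $\tau=1-\nu(W)$ and $q_n=\nu\{a:a_{[0,n)}\notin\cl\}$. The sequence $q_n$ is nondecreasing, and $q_{2\Gamma}\le\tau$.

Suppose that $a_{[0,\Gamma k)}\in\cl$ and that the next $\Gamma k^2$ letters of $a$ form a word outside $\cl$. For some $j<\Gamma k$, the sequence $\sigma^ja$ begins with the first $k$ letters of $z_1$ or $z_2$. Then $\ell(\sigma^ja)\ge\Gamma k+\Gamma k^2$, so $\sigma^ja\notin W$. This proves that $q_{\Gamma k^2}\le q_{\Gamma k}+\Gamma k\tau$. In particular,
$$
q_{\Gamma2^j}\le q_{\Gamma2^{\lceil j/2\rceil}}+\Gamma2^{\lceil j/2\rceil}\tau .
$$
Iterating at most $j$ times gives $q_{\Gamma2^j}\le(1+j\Gamma2^{\lceil j/2\rceil})\tau$. Hence $q_n\le Cn^{2/3}\tau$, with $C$ independent of $\nu$.

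Encode a word of length $2^n$ recursively. State whether it belongs to $\cl$. If it does, say which word it is; otherwise encode its two halves in the same way. Single letters are written out. A block of length $2^k$ that is reached in this process costs at most $C'(k+1)$ bits. A proper block is reached only if its parent is outside $\cl$. So this prefix code has expected length at most
$$
C'(n+1)+\sum_{k=1}^n2^{n-k}q_{2^k}\cdot2C'k .
$$
The expected length bounds the entropy of the blocks of length $2^n$. Dividing by $2^n$, we get $h_\nu(\sigma)\le2CC'\tau\sum_kk\,2^{-k/3}$.
\end{proof}

Fix an odd integer $m\ge3$ with $\log m\ge C_0$. Let $N(u)$ be the number of occurrences of words of $\cw$ in a word $u$. Then
\begin{equation}\label{eq:count}
\limsup_{n\to\infty}\frac1n\log\sum_{|u|=n}m^{N(u)}\le\log m .
\end{equation}
Indeed, let $V$ be a clopen neighbourhood of $\cz$. The set $W\cup V$ is clopen, and $N(u)\le S_{|u|}\mathbf 1_{W\cup V}$ on the cylinder $[u]$. By the variational principle and Lemma~\ref{lem:freeze}, the left side of \eqref{eq:count} is at most $(1+\sup_\nu\nu(V))\log m$. The set $\cz$ is null for all invariant measures, so by compactness $\sup_\nu\nu(V)\to0$ as $V$ shrinks to $\cz$.

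\subsection{Construction of the map}
Let $T=Z_6$. Let $I_u$ be the closed cylinder interval of a word $u$, and let $\iota(a)$ be the point with itinerary $a$. The endpoints of cylinders are eventually mapped to the fixed point $0$, and all other points have a unique itinerary. For a closed interval $P$ and odd $k$, let $\zeta_{P,k}:P\to P$ be the affine copy of $Z_k$. It fixes both endpoints and does not depend on the orientation of $P$. Also $\zeta_{P,k}\circ\zeta_{P,k'}=\zeta_{P,kk'}$.

We define inductively a subdivision of $[0,1]$ into closed intervals, called \emph{$n$-tiles}, each labelled by a word of length $n$. At the same time we define a continuous map $\pi_n$ that sends each tile with word $u$ affinely onto $I_u$. The only $0$-tile is $[0,1]$, and $\pi_0=\id$. An $n$-tile with word $u$ splits into six \emph{parts}, which $\pi_n$ maps onto the intervals $I_{uj}$; they receive the words $uj$. On a part $P$ with word $uj$ put
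$$
\pi_{n+1}=\pi_n\circ\zeta_{P,m^{e(uj)}},
$$
where $e(uj)=N(uj)-N(u)$ is the number of suffixes of $uj$ that lie in $\cw$. The laps of this zigzag are the $(n+1)$-tiles in $P$, and they have word $uj$.

There are $m^{N(u)}$ tiles with word $u$, each of length at most $6^{-|u|}$. The maps $\pi_n$ preserve Lebesgue measure and converge uniformly to a map $\pi$, which therefore preserves it too. The map $\pi$ sends each tile with word $u$ onto $I_u$, endpoints to endpoints.

A part is \emph{active} if its word belongs to $\cw$. Active parts have disjoint interiors. Let $\zeta$ equal $\zeta_{P,m}$ on each active part $P$, and the identity elsewhere. We define
$$
F=T\circ\zeta .
$$
This map is $6m$-Lipschitz, has bounded degree and preserves Lebesgue measure.

\begin{Lemma}\label{lem:tiles}
We have $\pi\circ F=T\circ\pi$, and $F$ maps each tile with word $iv$ onto a tile with word $v$. Given a tile $Q$ with word $v$ and a letter $i$, exactly $m^{N(iv)-N(v)}\in\{1,m\}$ tiles with word $iv$ are mapped onto $Q$. When there are $m$ of them, they lie in different laps of $\zeta$ in one active part.
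\end{Lemma}

\begin{proof}
Define $\zeta_n$ like $\zeta$, using only the active parts whose words have length at most $n$, and put $F_n=T\circ\zeta_n$. We show by induction that $\pi_{n-1}\circ F_n=T\circ\pi_n$, and that $F_n$ maps each $n$-tile with word $iv$ affinely onto a tile with word $v$. For $n=1$ this is clear, as $F_1=T$ and $\pi_1=\id$.

Assume it for $n$. Then $F_n$ maps a part $P$ with word $ivj$ of length $n+1$ affinely onto a part $P'$ with word $vj$. So it conjugates $\zeta_{P,k}$ to $\zeta_{P',k}$ for each odd $k$. If $P$ is not active, then $e(ivj)=e(vj)$ and $F_{n+1}=F_n$ on $P$. If $P$ is active, then $e(ivj)=e(vj)+1$ and $F_{n+1}=F_n\circ\zeta_{P,m}$ on $P$. In both cases
$$
\zeta_{P',m^{e(vj)}}\circ F_{n+1}=F_n\circ\zeta_{P,m^{e(ivj)}}\qquad\text{on }P,
$$
which gives both assertions for $n+1$.

The zigzags with longer words map each $n$-tile onto itself. So $F$ and $F_n$ have the same image on each $n$-tile, and $\pi\circ F=T\circ\pi$ in the limit.

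Finally, let $n=|iv|$. A tile with word $iv$ is mapped onto $Q$ only if $\zeta_n$ maps it affinely onto $Q^*=I_i\cap T^{-1}Q$. If $iv$ has no prefix in $\cw$, the tile must be $Q^*$. Otherwise it lies in the active part containing $Q^*$, and each lap of that part contains at most one such tile. So there are at most $m^{N(iv)-N(v)}$ such tiles. Comparing the total numbers of tiles with words $iv$ and $v$ gives equality.
\end{proof}

Let $\cc_0$ consist of $\pi^{-1}(\iota\cz)$, the points $1/6,\dots,5/6$, and the endpoints of the laps of $\zeta$ in active parts. Put $\cc=\cc_0\cup\{0,1\}$. Active parts accumulate only on $\pi^{-1}(\iota\cz)$. So $\cc_0$ is closed, and outside it $F$ is locally affine with $|F'|\in\{6,6m\}$. The set $\pi(\cc_0)$ consists of $\iota\cz$, the points $1/6,\dots,5/6$, and the endpoints of the intervals $I_w$ with $w\in\cw$. It is countable and contains no periodic point of $T$. Consequently,
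\begin{equation}\label{eq:null}
\cc_0\text{ is null for Lebesgue measure and for every $F$-invariant measure.}
\end{equation}

\subsection{Proof of Theorem~\ref{thmE}}
By Lemma~\ref{lem:tiles}, $F^n$ maps each $n$-tile onto $[0,1]$. So $F$ is topologically exact.

\emph{Strong transitivity.} Each of the words $0^n$ and $50^{n-1}$ labels a single tile, so $\pi^{-1}\{0,1\}=\{0,1\}$. Let $x\in(0,1)$, and take any $n$-tile whose word ends in $0$. It contains a point $y$ with $F^ny=x$. For $j<n$, the point $\pi(F^jy)$ lies in the interior of a cylinder whose word ends in $0$. This interior misses $\pi(\cc)$, because neither the $z_i$ nor the words of $\cw$ contain the letter $0$. Hence $F^jy\notin\cc$ for all $j<n$. Every nontrivial interval contains such a tile, so $F$ is strongly transitive outside $\cc$.

\emph{Topological entropy.} Two points in the same $(n+k)$-tile remain $6^{-k}$-close for $n$ iterates. By \eqref{eq:count}, $h_{\rm top}(F)\le\log m$.

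\emph{Measures of maximal entropy.} Let $\nu$ be an invariant measure on $X_i$. It has no atoms, and $\nu(W)=1$. Give each tile with word $u$ the mass $\nu[u]\,m^{-N(u)}$. These masses are consistent under subdivision and define a measure $\mu$ with $\pi_*\mu=\iota_*\nu$. In particular, the endpoints of tiles and their preimages are null sets. By Lemma~\ref{lem:tiles}, a tile $Q$ with word $v$ satisfies
$$
\mu(F^{-1}Q)=\sum_{j=0}^5\nu[jv]\,m^{-N(v)}=\mu(Q).
$$
So $\mu$ is invariant.

Let $\eta$ be the finite partition that records the $1$-tile of a point and, if the point lies in an active part, which of the $m$ laps of that part contains it. By Lemma~\ref{lem:tiles}, the $n$-tile of $x$ is almost surely determined by $\eta(x)$ and the $(n-1)$-tile of $Fx$. Hence $\bigvee_{j<n}F^{-j}\eta$ refines the partition into $n$-tiles, and
$$
h_\mu(F)\ge\lim_{n\to\infty}\frac{\log m}{n}\sum_{|u|=n}\nu[u]N(u)=\lim_{n\to\infty}\frac{\log m}{n}\sum_{k=1}^n\nu\big(W\cap\{\ell\le k\}\big)=\log m .
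$$
Thus each of the compact invariant sets $\pi^{-1}(\iota X_1)$ and $\pi^{-1}(\iota X_2)$ carries a measure of maximal entropy, and hence an ergodic one. These sets are disjoint and contain neither $0$ nor $1$. By \eqref{eq:null}, both measures vanish on $\cc$. This proves the theorem except for item (2), which is proved in the Appendix. \qed

\section{Applications}\label{sec:appl}

\subsection{Geometric potentials}
Let $\bar f:M\to M$ be $C^{1+\alpha}$, let $\cc$ be its critical set, and put $f=\bar f|_U$. The conorm $\|Df^{-1}\|^{-1}$, extended by zero on $\cc$, is $\alpha$-H\"older. It is at least a constant times $|\det Df|$, so $\rho\ge c\,|\det Df|^{1/\alpha}$. An invariant measure with only positive exponents has $\int\log|\det D\bar f|\,d\mu>0$. It therefore satisfies \eqref{eq:slow} and is expanding.

Moreover, $|\det Df|\ge\rho(x)^{\dim M}$ on $B_{\rho(x)}(x)$. Hence $\omega_{\log|\det Df|,\,b}(t)=O(t^\alpha)$ for $b\ge(\dim M)/\alpha$, and adding a multiple of $\log|\det Df|$ to a potential does not change $\kappa$. Corollary~\ref{corB} gives the following.

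\begin{Corollary}
Suppose that $f$ is strongly transitive and $\kappa(\varphi)=0$. For every $t\in\RR$, the potential $\varphi-t\log|\det Df|$ has at most one equilibrium state among the measures with only positive Lyapunov exponents.
\end{Corollary}

\subsection{Uniqueness among all invariant measures}

\begin{Corollary}
Suppose that $\bar f$ is $C^\infty$ and that $f$ is strongly transitive. If $\varphi:M\to\RR$ is continuous and
$$
P_{\rm top}(\bar f,\varphi)-\max\varphi>(\dim M-1)\log^+\|D\bar f\|_\infty+\kappa(\varphi),
$$
then $\varphi$ has exactly one equilibrium state.
\end{Corollary}

\begin{proof}
An equilibrium state exists by Newhouse's theorem \cite{Ne}. An ergodic one, $\mu$, has entropy at least $P_{\rm top}(\bar f,\varphi)-\max\varphi$. By Ruelle's inequality \cite{Ru78}, its smallest exponent exceeds $\kappa(\varphi)$. So $\mu$ is an expanding equilibrium state with $\lambda(\mu)>\kappa(\varphi)$, and Corollary~\ref{corB} applies.
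\end{proof}

\section{Appendix: Conjugacy to a $C^1$ map}

We prove item (2) of Theorem~\ref{thmE}. The conjugacy is absolutely continuous, with a density that blows up on $\cc_0$.

By \eqref{eq:null} and compactness, for each $k\ge1$ there is a continuous $\chi_k:[0,1]\to[0,1]$, equal to $1$ on $\cc_0$, whose integral is less than $2^{-k}$ for every $F$-invariant measure. Hence there is $n_k$ such that
\begin{equation}\label{eq:avg}
\frac1{n_k}\sum_{j=1}^{n_k}\chi_k\circ F^j\le2^{-k}\qquad\text{everywhere}.
\end{equation}
Put $v_k=\sum_{j=0}^{n_k-1}(1-j/n_k)\,\chi_k\circ F^j$. Then $0\le v_k\le n_k$, and
$$
v_k\circ F-v_k=-\chi_k+\frac1{n_k}\sum_{j=1}^{n_k}\chi_k\circ F^j .
$$
Inequality \eqref{eq:avg} persists when $\chi_k$ is decreased. Since $\leb(\cc_0)=0$ and $F$ preserves Lebesgue measure, we may therefore assume that $\chi_k$ is supported within $1/k$ of $\cc_0$, and that
$$
\leb\{v_k>0\}\le2^{-k}e^{-(n_1+\dots+n_k)}.
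$$
Almost every point lies in only finitely many of the sets $\{v_k>0\}$. Considering the last one that contains it, we see that $u=\exp\sum_kv_k\ge1$ is integrable. So $H(x)=\int_0^xu\big/\int_0^1u$ is an absolutely continuous homeomorphism of $[0,1]$. We show that $\tilde F=H\circ F\circ H^{-1}$ is $C^1$.

By \eqref{eq:avg}, there is a continuous function $\gamma$ such that $u\circ F=u\exp(\gamma-\sum_k\chi_k)$ almost everywhere. The series $\sum_k\chi_k$ is locally finite outside $\cc_0$, and it tends to infinity near $\cc_0$. Since $F'$ is bounded, the function
$$
\Delta=F'\exp\Big(\gamma-\sum_k\chi_k\Big),
$$
extended by zero on $\cc_0$, is continuous on $[0,1]$.

On each component of $[0,1]\setminus\cc_0$ the map $F$ is affine, so $H(Fy)-H(Fx)=\int_x^y\Delta\,dH$ there. Hence $\tilde F'=\Delta\circ H^{-1}$ outside $H(\cc_0)$. The set $\tilde F(H(\cc_0))=H(F(\cc_0))$ has zero Lebesgue measure. So, for all $x<y$, the intermediate value theorem gives
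$$
|\tilde F(y)-\tilde F(x)|\le\leb\big(\tilde F([x,y]\setminus H(\cc_0))\big)\le\int_x^y|\Delta(H^{-1}t)|\,dt .
$$
It follows that $\tilde F$ has derivative zero at every point of $H(\cc_0)$. Thus $\tilde F'=\Delta\circ H^{-1}$ everywhere, and $\tilde F$ is $C^1$. \qed

\end{document}
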